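\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\RR{{\mathbb{R}}}
\def\io{\int_\Omega}
\def\z{{\bf z}}
\def\Sob{{\mathcal S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[$1$--Laplacian with a source of arbitrary growth]{Solutions of prescribed height for the $1$--Laplacian with a source term of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Dirichlet problem for the equation $-\Delta_1u=f(x,u)$ in a bounded Lipschitz set, with no restriction on the growth of $f$. If $f(x,0)=0$, we prove that a nonnegative solution with maximum $M>0$ exists if and only if $0<\Per(E)\le\int_Ef(x,M)$ for some set $E$. If $f(x,0)$ is an arbitrary bounded function and $f$ grows between the powers $q$ and $\frac{N}{N-1}q$, we find solutions with any prescribed large positive maximum and large negative minimum. The ratio $\frac N{N-1}$ is optimal: beyond it there may be no solution at all.
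\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a Dirichlet problem for the $1$--Laplacian modelled on
\begin{equation}\label{model}
\left\{
\begin{array}{cl}
-\dv\left(\dfrac{Du}{|Du|}\right)=a(x)|u|^{q-1}u+g_0(x)&\hbox{in }\Omega,\\[4mm]
u=0&\hbox{on }\partial\Omega.
\end{array}
\right.
\end{equation}
Here $\Omega$ is a bounded open Lipschitz subset of $\RR^N$, $N\ge2$, and $q$ is any positive number. We want to decide when there are nontrivial solutions, and which values their maxima can take.

For the $p$--Laplacian with $1<p<N$, such questions depend heavily on $q$. When $a=1$ and $g_0=0$, the Mountain Pass Theorem \cite{AR} gives solutions in the superlinear subcritical range, while Poho\v{z}aev type identities exclude them for supercritical $q$ in starshaped domains \cite{PS}. When $g_0\neq0$ the equation is no longer odd, and finding infinitely many solutions is the classical problem of perturbation from symmetry (see \cite{BB,BL,MP} for $p=2$).

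For $p=1$, Molino Salas and Segura de Le\'on \cite{MS} obtained two bounded nontrivial solutions for a general subcritical source, as limits of mountain pass solutions when $p\to1$. Particular sources of critical growth are treated in \cite{D,DM,AOP}, and multiplicity results based on symmetry can be found in \cite{AOP,SPP}. In a ball, and for sources independent of $x$, explicit radial solutions are known for arbitrary growth \cite{MS,MS2}; those in \cite{MS2} include a continuum of bounded ones. Mart\'{\i}nez Aparicio, Oliva and Petitta \cite{MOP} developed a method of sub-- and supersolutions which needs no growth condition, and applied it to singular sources with a small parameter. We are not aware of a previous necessary and sufficient condition for nontrivial solvability with a general source $f(x,u)$, nor of a previous existence theorem for \eqref{model} with a large forcing term.

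\subsection{Assumptions and main results}

Consider the problem
\begin{equation}\label{problem}
\left\{
\begin{array}{cl}
-\dv\left(\dfrac{Du}{|Du|}\right)=f(x,u)&\hbox{in }\Omega,\\[4mm]
u=0&\hbox{on }\partial\Omega.
\end{array}
\right.\tag{$P$}
\end{equation}
Our only standing assumption is that $f:\Omega\times\RR\to\RR$ is a Carath\'eodory function with
\begin{equation}\label{H}
\sup_{|s|\le k}|f(\cdot,s)|\in L^N(\Omega)\qquad\hbox{for every }k>0.\tag{$H$}
\end{equation}
Solutions are understood as in \cite{MS} (see Definition \ref{definition}), and all of them are bounded (Lemma \ref{levels}). We write $\max u$ and $\min u$ for the essential supremum and infimum, $\Per$ for the perimeter in $\RR^N$, and $\|\cdot\|_*$ for the dual norm defined in \eqref{dual}.

The main theorem of \cite{MS} provides bounded nontrivial solutions $v\le0\le w$ under three hypotheses, where $F(x,s)=\int_0^sf(x,t)\,dt$:
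\begin{enumerate}
\item[(i)] $|f(x,s)|$ is bounded by a multiple of a positive power of $|s|$ near $s=0$;
\item[(ii)] $|f(x,s)|\le C(1+|s|^q)$ for some $0<q<\frac1{N-1}$;
\item[(iii)] $0<\kappa F(x,s)\le sf(x,s)$ for $|s|\ge s_0$, with $\kappa>1$.
\end{enumerate}
Our first result replaces them by a necessary and sufficient condition, which applies to each height separately.

\begin{theorem}\label{teo1}
Assume that $f(\cdot,0)=0$ and let $M>0$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] There is a set $E\subset\Omega$ such that $0<\Per(E)\le\int_Ef(x,M)$.
\item[(b)] Problem \eqref{problem} has a solution $w\ge0$ with $\max w=M$.
\item[(c)] Problem \eqref{problem} has a solution $u$ with $\max u=M$.
\end{enumerate}
If we only assume $\|f(\cdot,0)\|_*<1$, then \eqref{problem} has a nontrivial solution $w\ge0$ if and only if {\rm(a)} holds for some $M>0$.

The analogous assertions hold for solutions $v\le0$ with $\min v=-M$, with $-f(x,-M)$ in place of $f(x,M)$.
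\end{theorem}

Observe that (i) gives $f(\cdot,0)=0$ and (ii) gives \eqref{H}. Integrating (iii), we get $\pm f(x,\pm s)\ge\kappa s_0^{-\kappa}F(x,\pm s_0)s^{\kappa-1}$ for $s\ge s_0$, and therefore
\begin{equation}\label{super}
\lim_{|s|\to\infty}\sign(s)\int_Bf(x,s)=+\infty\qquad\hbox{for every ball }B\subset\Omega.
\end{equation}
Thus (a) holds for all large $M$. So Theorem \ref{teo1} contains the theorem of \cite{MS}, and it gives a continuum of solutions of each sign. It applies equally to critical, supercritical or bounded sources.

It is natural to ask whether the condition at $s=0$ can be removed too, that is, whether every superlinear problem \eqref{problem} has infinitely many solutions. The next two theorems answer this question.

\begin{theorem}\label{teo2}
Assume one of the following conditions.
\begin{enumerate}
\item[(A)] $f(\cdot,0)=0$ and \eqref{super} holds.
\item[(B)] $f(\cdot,0)\in L^\infty(\Omega)$, and there are $K>0$ and a function $\alpha$, with $\alpha(s)\to+\infty$ as $|s|\to\infty$, such that
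\[
\alpha(s)\le\sign(s)f(x,s)\le K\alpha(s)^{\frac N{N-1}}\qquad\hbox{for a.e. $x\in\Omega$ and all large }|s|.
\]
\end{enumerate}
Then there is $M_0>0$ such that, for all $M_+,M_-\ge M_0$, problem \eqref{problem} has a solution $u$ with $\max u=M_+$ and $\min u=-M_-$.
\end{theorem}

In particular, \eqref{model} has a continuum of sign--changing solutions for every $q>0$, every $g_0\in L^\infty(\Omega)$ and every weight $a$ lying between two positive constants. More generally, (B) holds whenever
\begin{equation}\label{powers}
c|s|^q-C\le\sign(s)f(x,s)\le C(1+|s|^{\bar q})\qquad(s\neq0)
\end{equation}
with $c>0$ and $0<q\le\bar q\le\frac N{N-1}q$. This range, which includes its endpoint, cannot be enlarged.

\begin{theorem}\label{teo3}
Let $\Omega=(0,1)^N$, $q>0$ and $\bar q>\frac N{N-1}q$. There is a continuous function $f:\overline\Omega\times\RR\to\RR$, increasing in $s$ and satisfying \eqref{powers}, for which problem \eqref{problem} has no solution.
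\end{theorem}

Since $\bar q$ may be smaller than $\frac1{N-1}$, this obstruction already occurs for subcritical sources.

The proofs use no critical point theory. For Theorem \ref{teo1}, the point is that if a weighted Cheeger constant of $f(\cdot,M)$ equals $1$ and $E$ is an optimal set, then $M\chi_E$ and $M$ are an ordered pair of sub-- and supersolutions, whatever $f$ does between $0$ and $M$. For Theorem \ref{teo2}, we cancel the forcing term $f(\cdot,0)$ with many small solutions which act as point charges. For Theorem \ref{teo3}, we add thin spikes to $f$ which keep all such charges too small.

The abundance of solutions reflects the degeneracy of the $1$--Laplacian. It was observed for the eigenvalue equation by Milbers and Schuricht \cite{MiS}, and for radial Gelfand problems in \cite{MS2}. We do not claim that our solutions are limits of solutions of $p$--Laplacian problems.

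Section 2 collects the notation and a dual description of solutions. Theorems \ref{teo1} and \ref{teo2} are proved in Sections 3 and 4. Section 5 contains the proof of Theorem \ref{teo3} and some examples.

\section{Preliminaries}

Functions defined on a subset of $\RR^N$ are extended by zero. We denote by $B_r(x)$ the open ball and by $\omega_N$ the measure of the unit ball. Integrals over hypersurfaces are taken with respect to $\mathcal H^{N-1}$. On $BV(\Omega)$ we use the norm
\[
\|u\|=|Du|(\RR^N)=\io|Du|+\int_{\partial\Omega}|u|,
\]
so that $\Per(E)=\|\chi_E\|$ for $E\subset\Omega$. The perimeter of $E$ in an open set $U$ is $\Per(E;U)$.

The following facts are classical (see \cite{AFP,Mag}). The norm is lower semicontinuous under $L^1$--convergence, and bounded subsets of $BV(\Omega)$ are relatively compact in $L^1(\Omega)$. With $\Sob=(N\omega_N^{1/N})^{-1}$, $u\vee v=\max\{u,v\}$ and $u\wedge v=\min\{u,v\}$, we have
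\begin{gather}
\|u\|_{L^{N/(N-1)}}\le\Sob\|u\|,\qquad\hbox{in particular}\quad|E|^{\frac{N-1}N}\le\Sob\Per(E),\label{iso}\\
\|u\|=\int_0^\infty\big(\Per(\{u>t\})+\Per(\{u<-t\})\big)\,dt,\label{coarea}\\
\|u\vee v\|+\|u\wedge v\|\le\|u\|+\|v\|,\label{submod}\\
\Per(E\cap D)\le\Per(E)\qquad\hbox{for $E\subset\Omega$ and $D\subset\RR^N$ convex.}\label{convex}
\end{gather}
Applying \eqref{coarea} to $\chi_E-\chi_G$, we also get
\begin{equation}\label{diff}
\Per(E\setminus G)+\Per(G\setminus E)\le\Per(E)+\Per(G).
\end{equation}

Let $\z\in L^\infty(\Omega;\RR^N)$ with $\dv\z\in L^N(\Omega)$, and let $v\in BV(\Omega)$. Anzellotti \cite{An} defined a Radon measure $(\z,Dv)$ and a normal trace $[\z,\nu]\in L^\infty(\partial\Omega)$ such that $|(\z,Dv)|\le\|\z\|_\infty|Dv|$, $|[\z,\nu]|\le\|\z\|_\infty$ and
\begin{equation}\label{green}
\io(\z,Dv)+\io v\dv\z=\int_{\partial\Omega}v\,[\z,\nu].
\end{equation}

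\begin{definition}\label{definition}
A function $u\in BV(\Omega)$ with $f(\cdot,u)\in L^N(\Omega)$ is a \emph{solution} of \eqref{problem} if, for some $\z\in L^\infty(\Omega;\RR^N)$ with $\|\z\|_\infty\le1$,
\[
-\dv\z=f(x,u)\ \hbox{ in }\mathcal D'(\Omega),\qquad(\z,Du)=|Du|,\qquad u\,[\z,\nu]=-|u|\ \hbox{ on }\partial\Omega.
\]
\end{definition}

The condition $f(\cdot,u)\in L^N(\Omega)$ is automatic if $u$ is bounded, and also if $|f(x,s)|\le C(1+|s|^{1/(N-1)})$.

\begin{remark}\label{symmetry}
A function $u$ solves \eqref{problem} if and only if $-u$ solves the problem with source $-f(x,-s)$. Hence every statement about positive values has a counterpart for negative values, which we use without a separate proof.
\end{remark}

Given $g\in L^N(\Omega)$ and an open set $D\subset\Omega$, let $\Lambda(g,D)$ be the least $\lambda\ge0$ such that
\[
\int_Eg\le\lambda\Per(E)\qquad\hbox{for every $E\subset D$ of finite perimeter,}
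\]
and put $\Lambda(g)=\Lambda(g,\Omega)$. This is the inverse of a weighted Cheeger constant (compare \cite{CC}), but the weight may change sign. By \eqref{coarea}, $\io gv\le\Lambda(g)\|v\|$ for all $0\le v\in BV(\Omega)$, and so
\begin{equation}\label{dual}
\|g\|_*:=\sup_{\|v\|\le1}\io gv=\max\{\Lambda(g),\Lambda(-g)\}.
\end{equation}
H\"older's inequality and \eqref{iso} give
\begin{equation}\label{holder}
\int_E|g|\le\Sob\|g\|_{L^N(E)}\Per(E),\qquad\hbox{whence}\quad\|g\|_*\le\Sob\|g\|_{L^N(\Omega)}.
\end{equation}

\begin{lemma}\label{Lambda}
\begin{enumerate}
\item The map $g\mapsto\Lambda(g)$ is continuous on $L^N(\Omega)$.
\item If $\Lambda(g,D)>0$, there is $E\subset D$ with $0<\Per(E)<\infty$ and $\int_Eg=\Lambda(g,D)\Per(E)$. We call such a set \emph{optimal}.
\item If $B_R(x)\subset\Omega$ and $\Lambda(g,B_R(x))\ge1$, then $\Lambda(g,B_r(x))=1$ for some $r\in(0,R]$.
\end{enumerate}
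\end{lemma}

\begin{proof}
(1) Since $\Lambda$ is subadditive, $|\Lambda(g)-\Lambda(h)|\le\Sob\|g-h\|_{L^N}$.

(2) Let $\lambda=\Lambda(g,D)$, and take sets $E_n\subset D$ whose ratios $\int_{E_n}g/\Per(E_n)$ exceed $\lambda/2$ and tend to $\lambda$. Then $\Per(E_n)\le2\|g\|_{L^1}/\lambda$ and, by \eqref{holder}, $\Sob\|g\|_{L^N(E_n)}\ge\lambda/2$. So a subsequence converges in $L^1$ to a set of positive measure, which is optimal by lower semicontinuity.

(3) By \eqref{convex}, $\Lambda(g,B_r(x))=\Lambda(g\chi_{B_r(x)})$. By (1), this is continuous in $r$ and tends to $0$ as $r\to0$.
\end{proof}

The following description of solutions is well known (see \cite{ACM,KS}); we include its short proof.

\begin{lemma}\label{char}
Let $u\in BV(\Omega)$ and suppose that $g=f(\cdot,u)\in L^N(\Omega)$. If $u$ is a solution, then $\|g\|_*\le1$ and $\io gu=\|u\|$. Conversely, $u$ is a solution provided that
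\[
\io g\varphi\le\io|\nabla\varphi|\quad\hbox{for all }\varphi\in C_c^\infty(\Omega),\qquad\hbox{and}\qquad\io gu\ge\|u\|.
\]
\end{lemma}

\begin{proof}
If $g=-\dv\z$ with $\|\z\|_\infty\le1$, then \eqref{green} gives $\io gv\le\|v\|$ for all $v\in BV(\Omega)$, with equality exactly when $(\z,Dv)=|Dv|$ and $v[\z,\nu]=-|v|$. This proves the first assertion. It also proves the second, because such a field $\z$ is obtained by extending the functional $\nabla\varphi\mapsto\io g\varphi$ to $L^1(\Omega;\RR^N)$ with the Hahn--Banach Theorem.
\end{proof}

\section{Proof of Theorem \ref{teo1}}

\subsection{Existence of solutions with a given maximum}

We begin with the case $\Lambda(f(\cdot,M))=1$. We use the classical device of minimizing a truncated functional between a subsolution and a supersolution (see \cite[Chapter I.2]{St}; an iterative version for the $1$--Laplacian is given in \cite{MOP}).

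\begin{proposition}\label{key}
Let $M>0$ and assume that $\Lambda(f(\cdot,M))=1$ and $\Lambda(-f(\cdot,0))\le1$. If $E$ is an optimal set for $f(\cdot,M)$, then \eqref{problem} has a solution $u$ with $M\chi_E\le u\le M$.
\end{proposition}

\begin{proof}
Put $g_0=f(\cdot,0)$, $g_1=f(\cdot,M)$, $\underline u=M\chi_E$ and $\underline g=f(\cdot,\underline u)$. Note that $\io\underline g\,\underline u=\|\underline u\|$. For every $G\subset\Omega$ of finite perimeter, the hypotheses and \eqref{diff} yield
\begin{align*}
-\int_G\underline g&=\int_{E\setminus G}g_1-\int_Eg_1-\int_{G\setminus E}g_0\\
&\le\Per(E\setminus G)-\Per(E)+\Per(G\setminus E)\le\Per(G).
\end{align*}
Thus $\Lambda(-\underline g)\le1$. If $\psi\in BV(\Omega)$ and $\psi\le\underline u$, then $\psi^+$ vanishes outside $E$, and hence
\begin{equation}\label{subsol}
\io\underline g\,\psi=\io g_1\psi^+-\io\underline g\,\psi^-\le\|\psi^+\|+\|\psi^-\|=\|\psi\|.
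\end{equation}

Define $\tilde f(x,s)=f\big(x,(s\wedge M)\vee\underline u(x)\big)$ and
\[
J(v)=\|v\|-\io\int_0^{v(x)}\tilde f(x,s)\,ds\,dx,\qquad v\in BV(\Omega).
\]
By \eqref{H}, $|\tilde f(\cdot,s)|$ is bounded by a fixed function in $L^N(\Omega)$. By compactness, lower semicontinuity and dominated convergence, $J$ attains its minimum over $\{v\in BV(\Omega):\underline u\le v\le M\}$ at some $u$.

We claim that $u$ minimizes $J$ on the whole of $BV(\Omega)$. Let $v\in BV(\Omega)$. From \eqref{coarea} and $\Lambda(g_1)=1$ we get
\[
J(v)-J(v\wedge M)=\|(v-M)^+\|-\io g_1(v-M)^+\ge0.
\]
Setting $\psi=v\wedge\underline u$ and using \eqref{submod} and \eqref{subsol}, we also get
\begin{align*}
J(v)-J(v\vee\underline u)&=\|v\|-\|v\vee\underline u\|+\io\underline g\,(\underline u-\psi)\\
&\ge\|\psi\|-\|\underline u\|+\io\underline g\,(\underline u-\psi)\ge0.
\end{align*}
Therefore $J(v)\ge J((v\wedge M)\vee\underline u)\ge J(u)$, as claimed.

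Let $g=f(\cdot,u)=\tilde f(\cdot,u)$. In the inequality $J(u+t(v-u))\ge J(u)$ we use the convexity of the norm, divide by $t$ and let $t\to0^+$. Dominated convergence gives
\[
\io g\,(v-u)\le\|v\|-\|u\|\qquad\hbox{for all }v\in BV(\Omega).
\]
The choices $v=0$ and $v=u+\varphi$ show that Lemma \ref{char} applies.
\end{proof}

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(b)}]
By (a), $\Lambda(f(\cdot,M))\ge1$. The function $t\mapsto\Lambda(\chi_{\{x_1<t\}}f(\cdot,M))$ is continuous, vanishes for very negative $t$ and equals $\Lambda(f(\cdot,M))$ for large $t$. So there is a half--space $D$ with $\Lambda(\chi_Df(\cdot,M))=1$. Let $E$ be an optimal set; clearly $|E\cap D|>0$. Proposition \ref{key} gives a solution $u$ of the problem with source $\chi_D(x)f(x,s)$ such that $M\chi_E\le u\le M$.

Put $w=u\chi_D$ and $g=\chi_Df(\cdot,u)$, so that $\|g\|_*\le1$. Since $f(\cdot,0)=0$, we have $g=f(\cdot,w)$. By \eqref{coarea} and \eqref{convex},
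\[
\io gw=\io gu=\|u\|\ge\|w\|.
\]
Hence $w$ solves \eqref{problem} by Lemma \ref{char}. Moreover $0\le w\le M$, and $w=M$ on $E\cap D$.
\end{proof}

\subsection{Boundedness of the solutions and necessity}

\begin{lemma}\label{levels}
Let $u$ be a solution of \eqref{problem} and $g=f(\cdot,u)$. Then $u$ is bounded and
\begin{equation}\label{tight}
\Per(\{u>t\})=\int_{\{u>t\}}g\qquad\hbox{for every }t\ge0.
\end{equation}
If $M=\max u>0$, then the set $E=\{u=M\}$ satisfies $0<\Per(E)=\int_Ef(x,M)$.
\end{lemma}

\begin{proof}
By Lemma \ref{char} and \eqref{coarea},
\[
\int_0^\infty\Big(\Per(\{u>t\})-\int_{\{u>t\}}g\Big)dt+\int_0^\infty\Big(\Per(\{u<-t\})+\int_{\{u<-t\}}g\Big)dt=0,
\]
and both integrands are nonnegative. So \eqref{tight} holds for a.e. $t>0$. The identity $\Per(G)=\int_Gg$ is preserved under $L^1$--limits of sets, by lower semicontinuity and $\Lambda(g)\le1$. Hence \eqref{tight} holds for every $t\ge0$.

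If $t\ge0$ and $|\{u>t\}|>0$, then \eqref{tight} and \eqref{holder} give $\Sob\|g\|_{L^N(\{u>t\})}\ge1$. Thus $|\{u>t\}|\ge c$, with $c>0$ independent of $t$. Since $u\in L^1(\Omega)$, it is bounded above, and by Remark \ref{symmetry} it is bounded below. Finally, letting $t\uparrow M$, we find $|E|\ge c$ and $\Per(E)=\int_Eg=\int_Ef(x,M)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{teo1}]
It is obvious that (b) implies (c). By Lemma \ref{levels}, (c) implies (a), with no assumption on $f(\cdot,0)$. Suppose now that $\|f(\cdot,0)\|_*<1$ and that (a) holds for some $M$. By \eqref{H} and Lemma \ref{Lambda}, the map $s\mapsto\Lambda(f(\cdot,s))$ is continuous, so it takes the value $1$ at some $M'\in(0,M]$. Proposition \ref{key} then gives a solution $w\ge0$ with $\max w=M'$. The assertions about nonpositive solutions follow from Remark \ref{symmetry}.
\end{proof}

\section{Proof of Theorem \ref{teo2}}

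In this section $g_0=f(\cdot,0)$ is bounded, and we set $L=\|g_0\|_\infty$.

\subsection{Gluing of small solutions}

A \emph{bubble} of height $s\neq0$ consists of a ball $B=B_r(x)\subset\Omega$ with $Lr\le1$, together with a solution $u$ of the Dirichlet problem \eqref{problem} in $B$ such that $u/s\ge0$ and $\max(u/s)=1$. Its \emph{charge} is
\[
\mu=\int_B\big(f(\cdot,u)-g_0\big).
\]
Lemma \ref{char}, applied in $B$, gives
\begin{equation}\label{upper}
|\mu|\le\Per(B)+L|B|\le2N\omega_Nr^{N-1}.
\end{equation}
If $Lr\le1$, then $\Lambda(\pm g_0,B)\le Lr/N<1$ by \eqref{holder}. So, by Proposition \ref{key}, such a ball carries a bubble of height $s$ as soon as
\begin{equation}\label{critical}
\Lambda\big(\sign(s)f(\cdot,s),B\big)=1.
\end{equation}

By the trace and Poincar\'e inequalities and scaling, there is a constant $C_N$ such that
\begin{equation}\label{trace}
\int_{\partial B_\rho(x)}|\varphi-\varphi_A|\le C_N\int_A|\nabla\varphi|,\qquad A=B_{2\rho}(x)\setminus B_\rho(x),
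\end{equation}
for all smooth $\varphi$, where $\varphi_A$ is the mean of $\varphi$ over $A$. We fix $\varepsilon=(1+3C_N)^{-1}$.

A \emph{configuration} in an open set $U\subset\Omega$ is a finite family of bubbles $(B_{r_i}(x_i),u_i)$, together with numbers $\rho_i$ such that
\[
r_i\le\varepsilon\rho_i,\qquad L\rho_i\le\varepsilon,
\]
and such that the closed balls $\overline{B_{2\rho_i}(x_i)}$ are pairwise disjoint and contained in $U$. The union $W$ of these closed balls is the \emph{support} of the configuration. Its \emph{density} is
\[
\sigma=\sum_i\frac{\mu_i}{|V_i|}\chi_{V_i},\qquad V_i=B_{\rho_i}(x_i),
\]
where $\mu_i$ is the charge of the $i$--th bubble.

Sums of well separated explicit solutions already appear in \cite{BCN}. The next lemma allows a large background $g_0$. The modification of the test function in its proof is borrowed from homogenization in perforated domains \cite{CS}.

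\begin{lemma}\label{glue}
If the density of a configuration in $\Omega$ satisfies $\|g_0+\sigma\|_*\le\varepsilon$, then $u=\sum_iu_i$ is a solution of \eqref{problem}.
\end{lemma}

\begin{proof}
Let $g=f(\cdot,u)$. Then $\io gu=\sum_i\|u_i\|\ge\|u\|$. By Lemma \ref{char}, it remains to prove that $\io g\varphi\le\io|\nabla\varphi|$ for $\varphi\in C_c^\infty(\Omega)$. Put $A_i=B_{2\rho_i}(x_i)\setminus V_i$, $c_i=\varphi_{A_i}$ and $\Omega'=\Omega\setminus\bigcup_iV_i$.

Fix $i$, omit it from the notation, and suppose that $x_i=0$. Let
\[
\xi(t)=t^{1-N}\Big(r^{N-1}+\frac LN(t^N-r^N)\Big),\qquad Y(x)=\xi(|x|)\frac x{|x|}.
\]
Then $\dv Y=L$, $\xi(r)=1$ and $\xi(\rho)\le2\varepsilon$. Moreover $0<\xi\le1$ on $[r,\rho]$, because $Lt^{N-1}\le(N-1)t^{N-2}$ there. The Divergence Theorem for $|\varphi-c|Y$ on $V\setminus B$ gives
\[
\int_{\partial B}|\varphi-c|+L\int_{V\setminus B}|\varphi-c|\le\int_{V\setminus B}|\nabla\varphi|+2\varepsilon\int_{\partial V}|\varphi-c|.
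\]
We have $|g|=|g_0|\le L$ on $V\setminus B$, while Lemma \ref{char} in $B$ gives
\[
\int_Bg\,(\varphi-c)\le\int_B|\nabla\varphi|+\int_{\partial B}|\varphi-c|.
\]
Combining these facts with \eqref{trace}, we obtain
\begin{equation}\label{near}
\int_{V_i}g\,(\varphi-c_i)\le\int_{V_i}|\nabla\varphi|+2\varepsilon C_N\int_{A_i}|\nabla\varphi|.
\end{equation}

Now let $\tilde\varphi$ be equal to $c_i$ on each $V_i$ and to $\varphi$ on $\Omega'$. By \eqref{trace}, $\|\tilde\varphi\|\le(1+C_N)\int_{\Omega'}|\nabla\varphi|$. The functions $g$ and $g_0+\sigma$ agree on $\Omega'$ and have the same integral over each $V_i$. Hence
\begin{equation}\label{far}
\io g\tilde\varphi=\io(g_0+\sigma)\tilde\varphi\le\varepsilon(1+C_N)\int_{\Omega'}|\nabla\varphi|.
\end{equation}
The annuli $A_i$ are disjoint subsets of $\Omega'$. Adding \eqref{far} and all the inequalities \eqref{near}, we conclude by the choice of $\varepsilon$.
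\end{proof}

\subsection{A lower bound for the charge}

The exponent $\frac N{N-1}$ in (B) enters through the next lemma. Its proof uses the standard density estimate for almost minimal sets (see \cite{Mag}).

\begin{lemma}\label{charge}
Assume {\rm(B)}. There is $c_0=c_0(N,K)>0$ such that the following holds for all large $s>0$, with $R=N/\alpha(s)$. Every ball $B_{2R}(y)\subset\Omega$ contains a bubble of height $s$ whose radius $r$ and charge $\mu$ satisfy
\begin{equation}\label{lower}
r\le R,\qquad\mu\ge c_0\big(R^N+R^{-1/N}r^N\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $h=f(\cdot,s)$ and $\beta=K(N/R)^{N/(N-1)}$, so that $N/R\le h\le\beta$. We denote by $c$ positive constants depending only on $N$ and $K$. Call a ball $B$ critical if $\Lambda(h,B)=1$. By \eqref{holder}, a critical ball has radius at least $N/\beta$.

\emph{Step 1: choice of the ball.} Since $\int_{B_R(y)}h\ge\Per(B_R(y))$, Lemma \ref{Lambda} gives a critical ball with centre $y$ and radius at most $R$. Whenever the current critical ball $B_r(x)$ contains a point $x'$ with $\Lambda(h,B_{r/2}(x'))\ge1$, we replace it by a critical ball $B_{r'}(x')$ with $r'\le r/2$. Since $B_{2r'}(x')\subset B_{2r}(x)$, all these balls stay in $B_{2R}(y)$. The radii are bounded below, so the process ends with a critical ball $B=B_r(x)$ such that $N/\beta\le r\le R$ and
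\begin{equation}\label{minimal}
\Lambda(h,B_{r/2}(x'))<1\qquad\hbox{for every }x'\in B.
\end{equation}
Let $E\subset B$ be optimal. Let $\Sigma$ be the compact set of points all of whose neighbourhoods meet $E$ in positive measure; note that $|E\setminus\Sigma|=0$.

\emph{Step 2: density estimate.} Let $x'\in\Sigma$, $B_t=B_t(x')$ and $m(t)=|E\cap B_t|>0$. For a.e. $t$ we have $\Per(E\cap B_t)+\Per(E\setminus B_t)=\Per(E)+2m'(t)$. Since $\Per(E)=\int_Eh$ and $\Per(E\setminus B_t)\ge\int_{E\setminus B_t}h$, it follows that
\begin{equation}\label{cut}
\Per(E\cap B_t)\le\int_{E\cap B_t}h+2m'(t).
\end{equation}
For $t\le t_0:=N/(2\beta)$, the integral is at most $\frac12\Per(E\cap B_t)$ by \eqref{holder}. Then \eqref{iso} gives $m^{(N-1)/N}\le4\Sob m'$, and integrating we get $m(t_0)\ge\omega_N(t_0/4)^N$.

\emph{Step 3: the measure of $E$.} Fix $x'\in\Sigma\cap B$. Every sphere with centre $x'$ and radius less than $r/2$ meets $\Sigma$. Otherwise $m'$ would vanish on a subinterval of $(0,r/2)$, and \eqref{cut} would contradict \eqref{minimal}. So we may choose a point of $\Sigma$ at distance $2kt_0$ from $x'$ for each integer $k\ge0$ with $2kt_0<r/2$. There are at least $r/(4t_0)$ such points, and the balls of radius $t_0$ around them are disjoint. By Step 2,
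\[
|E|\ge c\,r\,t_0^{N-1}\ge c\,rR^N.
\]

\emph{Step 4: the charge.} For large $s$ we have $LR\le1$, and Proposition \ref{key} gives a bubble $u$ in $B$ with $u=s$ on $E$. By \eqref{tight} and \eqref{iso},
\[
\mu=\int_{\{u>0\}}\big(f(\cdot,u)-g_0\big)\ge\Per(\{u>0\})-L|B|\ge c\,r^{\frac{N-1}N}R^{N-1}-L\omega_Nr^N.
\]
The quantity $r^{(N-1)/N}R^{N-1}$ is at least $cR^N$, because $r\ge N/\beta=cR^{N/(N-1)}$. It is also at least $R^{-1/N}r^N$, because $r\le R$. Since $R\to0$ as $s\to\infty$, the term $L\omega_Nr^N$ can be absorbed, and \eqref{lower} follows.
\end{proof}

\subsection{Cancellation of the forcing term}

We now show that any sufficiently small density can be approximated by configurations which occupy almost no volume.

\begin{lemma}\label{screen}
Assume {\rm(B)}. There is $\tau_0=\tau_0(N,K)>0$ with the following property. For every open set $U\subset\Omega$, every measurable function $\tau$ with $|\tau|\le\tau_0$ and every $\delta>0$, there is a configuration in $U$ such that
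\[
|W|\le\delta\qquad\hbox{and}\qquad\|\sigma-\tau\chi_U\|_*\le\delta.
\]
\end{lemma}

\begin{proof}
The function $\tau\chi_U$ is an $L^N$--limit of linear combinations of characteristic functions of disjoint open cubes in $U$, with coefficients in $[-\tau_0,\tau_0]$. By \eqref{holder} and Remark \ref{symmetry}, we may therefore assume that $U$ is a cube and $\tau$ is a positive constant. Below, $C$ depends only on $N$ and $K$.

Let $n$ be a large integer. Depending on $n$, take $s$ so large that Lemma \ref{charge} applies, that $R=N/\alpha(s)$ satisfies
\begin{equation}\label{Rsmall}
n^{4N}\le R^{-1/N},\qquad2n^3LR\le\varepsilon,
\end{equation}
and that $U$ can be divided into congruent open cubes whose side $\lambda$ satisfies
\[
nR^{N-1}\le\lambda^N\le2nR^{N-1}.
\]
Let $Q$ be one of these cubes, and let $Q'$ be the concentric closed cube of side $\lambda/2$. For each $y\in Q'$, Lemma \ref{charge} gives a bubble in a ball $B_{r_y}(x_y)\subset B_{2R}(y)$, with charge $\mu_y$. Put
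\[
\rho_y=n^3r_y+\frac Rn,\qquad B'_y=B_{2R+2\rho_y}(y).
\]
By \eqref{Rsmall}, $\lambda\ge n^{4N}R$. So for large $n$ we have $\overline{B_{2\rho_y}(x_y)}\subset B_y'\subset Q$, $r_y\le\varepsilon\rho_y$ and $L\rho_y\le\varepsilon$.

By compactness and Vitali's covering lemma, there are finitely many disjoint balls $B'_y$ whose triples cover $Q'$. Summing over them and using \eqref{lower} and \eqref{Rsmall}, we get
\[
\lambda^N\le C\sum\big(R^N+n^{3N}r_y^N\big)\le C\sum\mu_y.
\]
Thus $\sum\mu_y\ge\tau_0\lambda^N$ for some $\tau_0=\tau_0(N,K)\in(0,1]$; this is our choice of $\tau_0$. By \eqref{upper}, $0<\mu_y\le C\lambda^N/n$ for each $y$. Hence, after discarding some bubbles,
\begin{equation}\label{total}
\tau\lambda^N\le\sum\mu_y\le\Big(\tau+\frac Cn\Big)\lambda^N.
\end{equation}
Doing this in every cube $Q$, we obtain a configuration in $U$.

By \eqref{lower}, \eqref{Rsmall} and \eqref{total}, its support satisfies
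\[
|W\cap Q|\le C\sum\big(n^{3N}r_y^N+n^{-N}R^N\big)\le Cn^{-N}\sum\mu_y\le Cn^{-N}|Q|.
\]
By \eqref{upper}, its density satisfies $0\le\sigma\le C\max_yr_y^{N-1}\rho_y^{-N}\le C/(n^2R)$. Consequently,
\[
\int_Q\sigma^N\le\Big(\frac C{n^2R}\Big)^{N-1}\sum\mu_y\le\frac{C\lambda^N}{n^2R^{N-1}}\le\frac Cn.
\]
Let $v\in BV(\Omega)$. The Sobolev--Poincar\'e inequality on $Q$ and \eqref{total} give
\[
\int_Q(\sigma-\tau)v=\int_Q\sigma\,(v-v_Q)+v_Q\int_Q(\sigma-\tau)\le\frac C{n^{1/N}}\int_Q|Dv|+\frac Cn\int_Q|v|.
\]
Summing over $Q$ and using \eqref{iso}, we find $\|\sigma-\tau\chi_U\|_*\le C(1+|\Omega|^{1/N})n^{-1/N}$. It suffices to take $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
We first find a configuration in $\Omega$ such that
\begin{equation}\label{half}
|W|<|\Omega|\qquad\hbox{and}\qquad\|g_0+\sigma\|_*\le\frac\varepsilon2.
\end{equation}
Under (A), the empty configuration will do. Under (B), fix a positive integer $m\ge L/\tau_0$, and let $\tau=-g_0/m$ and $\delta>0$. We apply Lemma \ref{screen} successively in $U_1=\Omega$ and in $U_{k+1}=U_k\setminus W_k$, where $W_k$ is the support obtained at the $k$--th step. The first $m$ steps together form a configuration with $|W|\le m\delta$. Its density $\sigma=\sigma_1+\dots+\sigma_m$ satisfies
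\[
\|g_0+\sigma\|_*\le\sum_{k=1}^m\big(\|\sigma_k-\tau\chi_{U_k}\|_*+\|\tau\chi_{\Omega\setminus U_k}\|_*\big)\le m\delta+\Sob L(m\delta)^{1/N}.
\]
For small $\delta$, this gives \eqref{half}.

Now choose two disjoint balls $\overline{B_{2\rho}(x_\pm)}\subset\Omega\setminus W$ with $L\rho\le\varepsilon$. Then choose $0<r_0\le\varepsilon\rho$ so small that $2(r_0/\rho)^{N-1}\le\varepsilon/4$. Condition \eqref{super} holds under both (A) and (B). So there is $M_0>0$, larger than the absolute values of all the heights used so far, such that
\[
\Lambda\big(\pm f(\cdot,\pm M),B_{r_0}(x_\pm)\big)\ge1\qquad\hbox{for all }M\ge M_0.
\]
Let $M_\pm\ge M_0$. By Lemma \ref{Lambda} and \eqref{critical}, there are bubbles of heights $M_+$ and $-M_-$, centred at $x_+$ and $x_-$, with radii at most $r_0$. We add them to the configuration, both with $\rho_i=\rho$. By \eqref{holder} and \eqref{upper}, each of them changes the density by at most $2(r_0/\rho)^{N-1}\le\varepsilon/4$ in the norm $\|\cdot\|_*$. By Lemma \ref{glue}, the sum of all the bubbles is a solution. Its maximum is $M_+$ and its minimum is $-M_-$.
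\end{proof}

\section{A nonexistence result and explicit examples}

\subsection{Proof of Theorem \ref{teo3}}

All cubes below are open and have sides parallel to the axes; $Q_t(y)$ is the cube with centre $y$ and side $t$. Fix $\gamma$ with $\frac N{N-1}<\gamma<\bar q/q$, let $\theta=\gamma q/\bar q\in(0,1)$, and put
\[
d_j=2^{-j},\qquad\rho_j=d_j^{\gamma},\qquad s_j=d_j^{-\theta/q},\qquad e_j=(-1)^j.
\]
The constants $c,C,C_1$ depend only on $N$ and $\gamma$. In particular, they are independent of a large integer $j_0$, which is chosen last. We assume that $\rho_j\le d_j/4$ for $j\ge j_0$.

Call \emph{$j$--cells} the dyadic subcubes of $\Omega$ of side $d_j$. For $j\ge j_0$, take a continuous function $Z_j:\overline\Omega\to[0,8N/\rho_j]$ which equals $8N/\rho_j$ on the cubes $Q_{\rho_j}(y)$ and vanishes outside the cubes $Q_{2\rho_j}(y)$, where $y$ runs over the centres of the $j$--cells. Let $\phi:\RR\to[0,1]$ be continuous and nondecreasing, with $\phi=0$ on $(-\infty,\frac12]$ and $\phi=1$ on $[1,\infty)$. We define
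\[
f(x,s)=|s|^{q-1}s-L+\sum_{j\ge j_0}e_jZ_j(x)\,\phi\Big(\frac{e_js}{s_j}\Big),\qquad L=2s_{j_0+1}^q.
\]
Only the terms with $s_j<2|s|$ can be nonzero. Each of them is nondecreasing in $s$, has the sign of $s$, and is bounded by $8N/\rho_j=8Ns_j^{\bar q}$. Hence $f$ is continuous, increasing in $s$, and satisfies \eqref{powers}. Put $Z=\sum_{j\ge j_0}Z_j$.

\begin{lemma}\label{spikes}
\begin{enumerate}
\item For every cube $Q\subset\Omega$ of side $t$, $\int_QZ\le Ct^{N-1}$.
\item If $j\ge j_0$, $y$ is the centre of a $j$--cell and $t\le d_j/2$, then $\int_{Q_t(y)}(Z-Z_j)\le Ct^N/d_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a cube $Q\subset\Omega$ of side $t$ we have
\begin{equation}\label{twobounds}
\int_QZ_i\le\frac{Ct^N}{\rho_i}\qquad\hbox{and}\qquad\int_QZ_i\le C\rho_i^{N-1}\Big(1+\frac{t^N}{d_i^N}\Big).
\end{equation}
Moreover $\sum_{i\ge0}\rho_i^{N-1}d_i^{-N}\le C$, because $\gamma>\frac N{N-1}$. To get (1), use the first bound when $\rho_i\ge t$ and the second when $\rho_i<t$.

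For (2), note that if $i\neq j$, the centres of the $i$--cells are at distance at least $\frac12\min\{d_i,d_j\}$ from $y$ in the maximum norm. If $i>j$, then $Z_i$ vanishes on $Q_t(y)$ unless $t\ge d_i/2$. By the second bound in \eqref{twobounds}, these indices contribute at most $Ct^N$. If $i<j$, then $Z_i$ vanishes on $Q_t(y)$ unless $\rho_i\ge d_j/4$. By the first bound, these indices contribute at most $Ct^N/d_j$.
\end{proof}

Suppose that $u$ is a solution, and put $E_j=\{e_ju>s_j\}$. We shall prove that there is $C_1\ge1$ such that, if $j_0$ is large, then for all $j\ge j_0$
\begin{equation}\label{thin}
|E_j\cap Q|\le C_1d_j\,t^{N-1}\qquad\hbox{for every cube $Q\subset\Omega$ of side }t.
\end{equation}
Since $\theta<1$, the number
\[
\eta=Ld_{j_0}+C_1\sum_{i\ge j_0}s_{i+2}^qd_i
\]
tends to $0$ as $j_0\to\infty$. Note that $(L+s_{j+2}^q)d_j\le\eta$ for $j\ge j_0$.

Let $j\ge j_0-1$. If $|u(x)|>s_{j+2}$, then $s_i<e_iu(x)\le s_{i+2}$ for some $i>j$. Hence, if \eqref{thin} holds for all indices larger than $j$, then
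\begin{equation}\label{tail}
\int_Q\big(|u|^q-s_{j+2}^q\big)^+\le\sum_{i>j}s_{i+2}^q|E_i\cap Q|\le\eta\,t^{N-1}
\end{equation}
for every cube $Q\subset\Omega$ of side $t$.

We prove \eqref{thin} by descending induction. It is trivial for large $j$, since $u$ is bounded. So let $j\ge j_0$ and assume \eqref{tail}. Put $E=E_j$ and $g=e_jf(\cdot,u)$. By Lemmas \ref{char} and \ref{levels}, $\|g\|_*\le1$ and $\Per(E)=\int_Eg$. Moreover,
\begin{equation}\label{gbounds}
Z_j\chi_E-\psi\le g\le L+|u|^q+Z,\qquad\hbox{where }\psi=L+|u|^q+Z-Z_j.
\end{equation}

\emph{Step 1: $E$ misses a fixed fraction of each $j$--cell.} Let $y$ be the centre of a $j$--cell, $Q_t=Q_t(y)$ and $m(t)=|Q_t\setminus E|$. Put $b=8^{-N}\omega_N<\frac12$. For $t\le d_j/2$, Lemma \ref{spikes} and \eqref{tail} give $\int_{Q_t}\psi\le(2\eta+Ct/d_j)t^{N-1}$. So there is $c\in(0,\frac12)$ such that, if $j_0$ is large, then $\rho_j\le cd_j$ and
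\begin{equation}\label{psi}
\int_{Q_t}\psi\le4Nb\,t^{N-1}\qquad\hbox{for }t\le cd_j.
\end{equation}
By \eqref{gbounds}, \eqref{psi} and $\|g\|_*\le1$,
\[
\frac{8N}{\rho_j}|E\cap Q_{\rho_j}|\le\Per(Q_{\rho_j})+4Nb\rho_j^{N-1}\le4N\rho_j^{N-1}.
\]
Thus $m(\rho_j)\ge\frac12\rho_j^N>b\rho_j^N$. Next, for a.e. $t\le cd_j$,
\[
\Per(E\cup Q_t)+\Per(Q_t\setminus E)=\Per(E)+2\mathcal H^{N-1}(\partial Q_t\setminus E)=\Per(E)+4m'(t),
\]
while $\Per(E\cup Q_t)\ge\int_{E\cup Q_t}g\ge\Per(E)-4Nb\,t^{N-1}$. By \eqref{iso},
\[
N\omega_N^{1/N}m(t)^{\frac{N-1}N}\le4m'(t)+4Nb\,t^{N-1}.
\]
Where $m(t)\ge bt^N$, the left hand side is at least $8Nb\,t^{N-1}$, so that $m'(t)\ge Nb\,t^{N-1}$. Hence $m(t)-bt^N$ remains positive on $[\rho_j,cd_j]$. In particular, $|Y\setminus E|\ge bc^N|Y|$ for every $j$--cell $Y$.

\emph{Step 2: proof of \eqref{thin}.} By Step 1 and the Poincar\'e inequality for $\chi_E$, we have $|E\cap Y|\le Cd_j\Per(E;Y)$ for every $j$--cell $Y$. Let $Q\subset\Omega$ be a dyadic cube of side $t\ge d_j$. Summing over the cells in $Q$, we get $|E\cap Q|\le Cd_j\Per(E;Q)$. On the other hand,
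\[
\Per(E)-\int_{E\cap Q}g=\int_{E\setminus Q}g\le\Per(E\setminus Q)\le\Per(E)-\Per(E;Q)+\Per(Q).
\]
Together with \eqref{gbounds}, \eqref{tail} and Lemma \ref{spikes}, this yields, for $\eta\le1$,
\[
\Per(E;Q)\le\Per(Q)+\int_{E\cap Q}g\le Ct^{N-1}+(L+s_{j+2}^q)|E\cap Q|.
\]
Therefore $|E\cap Q|\le Cd_jt^{N-1}+C\eta|E\cap Q|$, and $|E\cap Q|\le2Cd_jt^{N-1}$ once $C\eta\le\frac12$. For a cube of side $t<d_j$ we trivially have $|E\cap Q|\le d_jt^{N-1}$. Finally, any cube in $\Omega$ of side $t$ is covered, up to a null set, by at most $2^N$ dyadic subcubes of $\Omega$ of side less than $2t$. This proves \eqref{thin} with a constant which depends only on $N$ and $\gamma$. We take that constant as $C_1$, and only then choose $j_0$. The induction is complete.

\emph{Step 3: conclusion.} We apply \eqref{tail} with $j=j_0-1$ and $Q=\Omega$. Using also Lemmas \ref{char} and \ref{spikes}, we obtain
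\[
-2N=-\Per(\Omega)\le\io f(x,u)\le s_{j_0+1}^q+\eta+C-L\le1+C-s_{j_0+1}^q.
\]
This is false for large $j_0$. None of the conditions imposed on $j_0$ depends on $u$, so for such $j_0$ problem \eqref{problem} has no solution.\qed

\subsection{Examples}

We denote by $h(\Omega)=1/\Lambda(1)$ the Cheeger constant of $\Omega$.

\begin{example}
Let $f(x,s)=a(x)|s|^{q-1}s$, with $q>0$ and $a\in L^N(\Omega)$. By Lebesgue's differentiation theorem, $\Lambda(a)>0$ if and only if $a^+\not\equiv0$. By Theorem \ref{teo1}, nontrivial solutions exist exactly in this case, and the maxima of the nontrivial nonnegative ones form the interval $[\Lambda(a)^{-1/q},\infty)$. For $a=1$, Lemma \ref{char} shows that the least maximum is attained by $h(\Omega)^{1/q}\chi_E$, where $E$ is any Cheeger set of $\Omega$.
\end{example}

\begin{example}
Let $f=f(s)$ be continuous with $f(0)=0$. The maxima of the nontrivial nonnegative solutions form the set $\{M>0:f(M)\ge h(\Omega)\}$. For instance, the bounded source $f(s)=\lambda s/(1+|s|)$ admits nontrivial solutions if and only if $\lambda>h(\Omega)$.
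\end{example}

\begin{example}
In the equivalence of (a) and (b) at a fixed height, the hypothesis $f(\cdot,0)=0$ cannot be relaxed to $\|f(\cdot,0)\|_*<1$. Let $\Omega=B_1(0)$ and $f(s)=N-\frac14+s$. Then $\|f(0)\|_*<1$, and (a) holds with $M=1$ and $E=\Omega$. Suppose that $w\ge0$ is a solution with $\max w=1$, and let $G=\{w=1\}$. The inequality $\io f(w)\le\Per(\Omega)=N\omega_N$ gives $|G|\le\omega_N/4$. But $\Per(G)=(N+\frac34)|G|>0$ by Lemma \ref{levels}. Then \eqref{iso} gives $|G|\ge\omega_N(1+\frac3{4N})^{-N}\ge e^{-3/4}\omega_N$, a contradiction.
\end{example}

\begin{thebibliography}{99}

\bibitem{AOP} C.O. Alves, A. Ourraoui and M.T.O. Pimenta, Multiplicity of solutions for a class of quasilinear problems involving the $1$--Laplacian operator with critical growth, arXiv:2107.00374.

\bibitem{AR} A. Ambrosetti and P.H. Rabinowitz, Dual variational methods in critical point theory and applications, \emph{J. Funct. Anal.} \textbf{14} (1973), 349--381.

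\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{ACM} F. Andreu, V. Caselles and J.M. Maz\'on, \emph{Parabolic quasilinear equations minimizing linear growth functionals}, Progr. Math. \textbf{223}, Birkh\"auser, 2004.

\bibitem{An} G. Anzellotti, Pairings between measures and bounded functions and compensated compactness, \emph{Ann. Mat. Pura Appl.} \textbf{135} (1983), 293--318.

\bibitem{BB} A. Bahri and H. Berestycki, A perturbation method in critical point theory and applications, \emph{Trans. Amer. Math. Soc.} \textbf{267} (1981), 1--32.

\bibitem{BL} A. Bahri and P.-L. Lions, Morse index of some min--max critical points. I. Application to multiplicity results, \emph{Comm. Pure Appl. Math.} \textbf{41} (1988), 1027--1037.

\bibitem{BCN} G. Bellettini, V. Caselles and M. Novaga, The total variation flow in $\RR^N$, \emph{J. Differential Equations} \textbf{184} (2002), 475--525.

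\bibitem{CC} G. Carlier and M. Comte, On a weighted total variation minimization problem, \emph{J. Funct. Anal.} \textbf{250} (2007), 214--226.

\bibitem{CS} D. Cioranescu and J. Saint Jean Paulin, Homogenization in open sets with holes, \emph{J. Math. Anal. Appl.} \textbf{71} (1979), 590--607.

\bibitem{DM} M. Degiovanni and P. Magrone, Linking solutions for quasilinear equations at critical growth involving the ``$1$--Laplace'' operator, \emph{Calc. Var. Partial Differential Equations} \textbf{36} (2009), 591--609.

\bibitem{D} F. Demengel, On some nonlinear partial differential equations involving the $1$--Laplacian and critical Sobolev exponent, \emph{ESAIM Control Optim. Calc. Var.} \textbf{4} (1999), 667--686.

\bibitem{KS} B. Kawohl and F. Schuricht, Dirichlet problems for the $1$--Laplace operator, including the eigenvalue problem, \emph{Commun. Contemp. Math.} \textbf{9} (2007), 515--543.

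\bibitem{Mag} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{MOP} A.J. Mart\'{\i}nez Aparicio, F. Oliva and F. Petitta, The Sattinger iteration method for $1$--Laplace type problems and its application to concave--convex nonlinearities, arXiv:2412.16608.

\bibitem{MiS} Z. Milbers and F. Schuricht, Necessary condition for eigensolutions of the $1$--Laplace operator by means of inner variations, \emph{Math. Ann.} \textbf{356} (2013), 147--177.

\bibitem{MS} A. Molino Salas and S. Segura de Le\'on, Elliptic equations involving the $1$--Laplacian and a subcritical source term, \emph{Nonlinear Anal.} \textbf{168} (2018), 50--66; arXiv:1707.01934.

\bibitem{MS2} A. Molino and S. Segura de Le\'on, Gelfand type problems involving the $1$--Laplacian operator, arXiv:2005.13657.

\bibitem{MP} R. Molle and D. Passaseo, Infinitely many solutions for elliptic equations with non--symmetric nonlinearities, arXiv:2112.02298.

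\bibitem{PS} P. Pucci and J. Serrin, A general variational identity, \emph{Indiana Univ. Math. J.} \textbf{35} (1986), 681--703.

\bibitem{SPP} I.S. da Silva, M.T.O. Pimenta and P.F. Pontes, Multiple critical points theorems for a class of nonsmooth functionals and applications to problems driven by $1$--Laplacian and discontinuous nonlinearities, arXiv:2602.20858.

\bibitem{St} M. Struwe, \emph{Variational methods}, 4th edition, Springer, 2008.

\end{thebibliography}

\end{document}
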